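\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defns}[thm]{Definitions}
\newenvironment{rem}{\par\noindent{\sl Remark.}}{\smallskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\opti}{\begin{smallmatrix}0\\1\end{smallmatrix}}

\begin{document}

\title{The decoration conjecture for horseshoe braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Carvalho and Hall conjectured that forcing arranges the braid types of
Smale's horseshoe into linearly ordered families, each consisting of
pseudo-Anosov types with a common train track, and that the families are
classified and ordered by homoclinic orbits. The conjecture is proved for
every decoration and every height below the scope of the decoration. It is
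shown to be false when the height is equal to the scope.
\end{abstract}

\maketitle

\section{Introduction and background}

Which periodic orbits must accompany a given periodic orbit of a disk
homeomorphism? The answer depends on the {\em braid type} of the orbit,
which is the isotopy class of the homeomorphism relative to it, up to
change of coordinates. A braid type $\beta$ {\em forces} $\beta'$, written
$\beta\ge\beta'$, if every homeomorphism with an orbit of type $\beta$ has
one of type $\beta'$. Boyland showed that this is a partial
order~\cite{Boy}. The algorithm of Bestvina and Handel~\cite{BH} settles
any one comparison, but reveals little about the order as a whole.

For the braid types of Smale's horseshoe, de Carvalho and
Hall~\cite{dCH1} proposed a global description, the {\em decoration
conjecture}. An orbit is labelled by a rational {\em height} and a word
called its {\em decoration}. The orbits with a given decoration should be
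pseudo-Anosov, share a train track, and be linearly ordered by height.
Relations between these families should be governed by homoclinic orbits.

Hall~\cite{Ha2} had already treated the decoration $\ast$, and the
decorations whose train tracks are stars were treated in~\cite{dCH3}. The
strongest later result appears to be that of~\cite{dCH5}. It concerns
{\em lone} decorations, whose orbits share their braid types with no other
horseshoe orbits (Collins~\cite{Col} found that $21$ of the $63$ words of
length at most $5$ are lone). For such a decoration it shows that a dense
set of heights gives pseudo-Anosov types, that these types are linearly
ordered, and how to compute the threshold beyond which a given orbit forces
them. The dynamics forced by homoclinic orbits has been studied by
Collins~\cite{Col} and Mendoza~\cite{Men}.

This paper treats all decorations. The approach is to regard an orbit of
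height $q$ as a band sum of two braids: a rotation by $q$ near the boundary
of the disk, and a {\em core} which depends only on the decoration. Any
core, whether or not it comes from the horseshoe, determines a tree map.
Truncations of this one map are train tracks for all of the band sums with
$q$ below a critical value, and the core can be recovered from any one of
them. Two ideas are borrowed. The circle map on the outside of the tree
generalizes the outside dynamics of unimodal maps~\cite{dCH4}. The tree is
found by iterating and cutting arcs, in the spirit of Handel's fitted
families~\cite{Han}, and it plays the part of Collins's tree representative
of a homoclinic orbit~\cite{Col}.

Section~\ref{sec:state} states the results, and Section~\ref{sec:tools}
recalls the tools. Section~\ref{sec:cores} develops the theory of cores,
Section~\ref{sec:hs} applies it to the horseshoe, and
Section~\ref{sec:app} proves a technical lemma.

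\subsection{Height, decoration, and the main theorem}
\label{sec:state}

The horseshoe is drawn with its fold on the right and the image of the
strip coded $0$ at the bottom. The unimodal order $\prec$ on forward and
backward itineraries then gives the horizontal and vertical order of
points. The {\em code} of a periodic orbit is one period of the itinerary
of its rightmost point. An orbit and its braid type are denoted by the
same symbol.

Rationals $q=m/n$ are in lowest terms. For $q\in(0,1/2]$ let
$c_q=s_0\ldots s_n$, where $s_i=1$ if $((i-1)q,(i+1)q)$ contains an
integer, and $s_i=0$ otherwise. The {\em height} of a sequence is the
value in $[0,1/2]$ at which it falls in the decreasing chain of sequences
$(c_q0)^\infty$. It is a non-increasing function of the sequence, and it
does not depend on the symbols after the first occurrence of
$010$~\cite{Ha2}. The height $q(P)$ of a periodic orbit is the height of
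its repeated code.

\begin{thm}[Hall~\cite{Ha2}]
\label{thm:hall}
Let $P$ and $Q$ be horseshoe periodic orbits of period greater than $1$,
with $q(P)=m/n$.
\begin{enumerate}[a)]
\item If $P$ has finite order braid type, then it has period $n$ and the
type of a rotation by $m/n$. Otherwise its period is at least $n+2$ and
its code begins with $c_{m/n}$.
\item If $P\ge Q$ then $q(P)\le q(Q)$.
\end{enumerate}
\end{thm}

An orbit of height $q$ has {\em decoration} $w$ if its code is
$c_q\opti w\opti$, and decoration $\ast$ if its code is $c_q\opti$. The
{\em scope} $q_w$ is the least height of a shift of $(10w0)^\infty$, and
$q_\ast=1/2$. All of these codes occur if $q<q_w$, none occurs if $q>q_w$,
and some may occur if $q=q_w$~\cite{dCH1}. Orbits of the same height and
decoration have the same braid type~\cite{dCH2}, denoted $P^w_q$.

Let $H^w$ be the homoclinic orbit with itinerary $0^\infty10w010^\infty$,
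or $0^\infty1010^\infty$ if $w=\ast$. Two homoclinic orbits have the same
{\em homoclinic type} if some homeomorphism carries one to the other and
conjugates the maps up to isotopy relative to the orbit. Write $w\sim w'$
if $H^w$ and $H^{w'}$ have the same type. Write $w'\preceq w$ if every
homeomorphism with a homoclinic orbit of the type of $H^w$ has one of the
type of $H^{w'}$, homoclinic to the same fixed point.

\begin{thm}
\label{thm:main}
Let $w$ and $w'$ be any decorations, and let $q\in(0,q_w)$ and
$q'\in(0,q_{w'})$ be rational.
\begin{enumerate}[a)]
\item $P^w_q$ is pseudo-Anosov.
\item There is a tree map $f_w$, depending only on $w$, whose truncation at
an orbit of type $P^w_q$ is a train track map for that type. If $w=w'$,
then $P^w_{q'}\le P^w_q$ if and only if $q\le q'$.
\item $P^w_q=P^{w'}_{q'}$ if and only if $q=q'$ and $w\sim w'$. Equivalent
decorations have equal scopes.
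\item The relation $\preceq$ is a partial order on equivalence classes of
decorations. If $w'\preceq w$ and $q<q'$, then $P^{w'}_{q'}\le P^w_q$.
\item If $0<q_0<q$, and $Q$ is any horseshoe orbit with $q(Q)>q$, then
$Q\le P^w_{q_0}$ if and only if $Q\le P^w_q$.
\end{enumerate}
\end{thm}

The first sentence of~b) says that the $P^w_q$ have the same topological
train track type, in the sense in which this is proved for stars
in~\cite{dCH3}. Parts a)\,--\,d) are therefore the conjecture as stated
in~\cite{dCH3,dCH5}, with the homoclinic relations of~\cite{dCH1,Col}, for
all heights below the scope. Part~e) goes beyond the conjecture. The
conjecture also asserts the linear order when a height is equal to the
scope, but this is false.

\begin{thm}
\label{thm:end}
The orbits $P^{101}_{1/3}$ and $P^{101}_{1/2}$, with codes $100101010$ and
$10111010$, are not comparable in the forcing order.
\end{thm}

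\subsection{Spokes and train tracks}
\label{sec:tools}

Homeomorphisms preserve orientation. The boundary of a disk is identified
with $\R/\Z$, oriented anticlockwise, and each homeomorphism comes with a
lift to $\R$ of its restriction to the boundary. The words {\em up} and
{\em down} refer to the order on $\R$.

Suppose that at least two interior points are marked. A {\em spoke} is an
arc from the boundary to a marked point, avoiding the others, together
with a lift to $\R$ of its initial point, the {\em root}. Spokes are taken
up to isotopy, with the root free to slide, and $\alpha+l$ denotes
$\alpha$ with the lift changed by $l\in\Z$. Spokes, and also infinite rays
from the boundary, are totally ordered by their endpoints at infinity in
the universal cover. The greater of two rays leaves the other to the
right, and disjoint spokes are ordered by their roots.

A homeomorphism $\phi$ preserving the marked set $P$ preserves this order
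and commutes with $\alpha\mapsto\alpha+1$. Its translation number, written
$\tau(\phi)$ or $\tau(P)$, is the {\em fractional Dehn twist coefficient}.
The following facts are standard~\cite{HKM,Mal}.
\begin{enumerate}[(T1)]
\item If $\phi^j(\alpha)\le\alpha+l$ for some $\alpha$ and $j>0$, then
$\tau\le l/j$. The same holds with both inequalities reversed.
\item An anticlockwise half twist $\sigma$ satisfies
$\sigma(\alpha)\ge\alpha$ for every ray $\alpha$.
\item $\tau$ is the boundary rotation number of the Thurston
representative. Modulo $1$ it is an invariant of braid type.
\end{enumerate}

As in~\cite{dCH3}, a {\em thick tree map} $F$ is an embedding of a disk
which is decomposed into leaves over the edges of a tree $T$ and junctions
over its vertices. It respects the decomposition, and is extended to a
homeomorphism of a slightly larger disk. It induces a map $f\colon T\to T$,
and periodic orbits of $f$ are identified with the corresponding orbits of
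$F$. The {\em truncation} of $f$ at a periodic orbit is $f$ followed by
retraction onto the subtree spanned by the orbit.

The next statement combines \cite[\S3]{BH} with the persistence of
periodic orbits of pseudo-Anosov maps~\cite{AF,Ha1,Boy}. It is used in the
same way in~\cite{dCH3}.

\begin{thm}
\label{thm:BH}
Let $P$ be a periodic orbit of a thick tree map. Truncate at $P$, subdivide
the tree at $P$, and attach a peripheral loop around each point of $P$.
Suppose that, for the induced graph map:
\begin{enumerate}[i)]
\item images of tree edges begin and end with tree edges, and no iterated
image of an edge backtracks;
\item the transition matrix of the tree edges is irreducible and is not a
permutation matrix; and
\item at each vertex, the turns taken by iterated images of edges connect
all of the gates.
\end{enumerate}
Then $P$ is pseudo-Anosov. Its pseudo-Anosov representative is built from
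one rectangle for each tree edge, with horizontal unstable and vertical
stable leaves. The braid types forced by $P$ are exactly those of the
periodic orbits of the tree map which lie in the span of $P$.
\end{thm}

\section{Periodic orbits with a given core}
\label{sec:cores}

\subsection{Cores and excursions}

\begin{defns}
A {\em core} is a pair $(\psi,\delta)$, where $\psi$ is an isotopy class of
homeomorphisms of a disk $D$ which permute $k\ge2$ marked points
cyclically, $x_1\mapsto\cdots\mapsto x_k\mapsto x_1$, and $\delta$ is a
spoke to $x_k$. Write $\gamma=\psi(\delta)$. Two cores are {\em equivalent}
if a conjugacy between them matches their spokes.

Let $q=m/n$. Enlarge $D$ by a collar containing $n$ equally spaced
{\em outer} marked points, one of which, $x_0$, lies on the radial
continuation of $\delta$. Let $R$ be equal to $\psi$ on $D$ and to rotation
by $q$ from the outer points outwards, interpolating between the two lifts
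in between. Let $\sigma$ be the anticlockwise half twist about the arc
which follows $\delta$ from $x_k$ to $x_0$. Then
$\beta_q=\beta_q(\psi,\delta)$ is the braid type of $R\sigma^{-1}$.

Let $P$ be an orbit of $\phi$ of period at least $n+2$. A spoke $\alpha_0$
is a {\em $q$-excursion} if its images $\alpha_j=\phi^j(\alpha_0)$ for
$0\le j\le n$ can be drawn disjointly, with the root of $\alpha_j$ at $jq$
for $j<n$, and the root of $\alpha_n$ just below $m$.
\end{defns}

Given an excursion, let $\sigma$ be the anticlockwise half twist which
carries $\alpha_n-m$ to $\alpha_0$. Then $R=\phi\sigma$ permutes
$\alpha_1,\ldots,\alpha_n$ as rotation by $q$ does, so it preserves the
disk obtained by cutting along them. Its restriction $\psi$ to this disk,
together with $\delta=\alpha_0$, is the {\em core of the excursion}, and $P$
has braid type $\beta_q(\psi,\delta)$. Conversely $R\sigma^{-1}$ has a
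$q$-excursion with core $(\psi,\delta)$.

Cutting along a spoke has the same effect as forgetting its endpoint.
Hence the core of an excursion is determined by three things: the class of
$\phi$ as a map from $(D;x_1,\ldots,x_{k-1})$ to $(D;x_2,\ldots,x_k)$, the
spoke $\delta=\alpha_0$, and the spoke $\gamma=\phi(\alpha_n)-m$.

\subsection{The tree map of a core}
\label{sec:tree}

Fix a core. Cut $D$ along $\gamma$, forget $x_1$, and mark a new point
beside the root of $\gamma$, on its upper side. Let $F$ be the
homeomorphism from $D$ onto this cut disk which agrees with $\psi$ outside
a neighbourhood of $\delta$ and sends $x_k$ to the new point.

An {\em arc} will mean an essential simple arc with both ends on
$\partial D$, up to isotopy with free ends. Let $s_k$ be the frontier of a
neighbourhood of $\delta$. For an arc $s$ in minimal position with respect
to $\gamma$, let $\Phi(s)$ be the set of components of $F^{-1}(s)$.

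\begin{lem}
\label{lem:arcs}
$\cS=\bigcup_{j\ge0}\Phi^j(s_k)$ is a finite system of disjoint arcs. For
each $i$ it contains an arc $s_i$ which cuts off $x_i$ alone.
\end{lem}

\begin{proof}
Use geodesic representatives, so that all arcs are in minimal position
with respect to $\gamma$ at once. Each component of $F^{-1}(s)$ is
essential. Otherwise a piece of $s$ cuts off an unmarked disk $\Delta$ from
the cut disk; take $\Delta$ innermost. By minimal position, $\Delta$
surrounds the end of the cut. Continue $s$ across $\gamma$ at the endpoint
of the piece which is nearest to $x_1$. It enters $\Delta$ and cuts off a
smaller such disk, a contradiction.

Put $\cS_0=\{s_k\}$ and $\cS_{j+1}=\{s_k\}\cup\Phi(\cS_j)$. Disjoint arcs
have disjoint preimages. These miss $s_k$, because $F(s_k)$ can be drawn
close to the root of $\gamma$. So the $\cS_j$ are systems of disjoint arcs.
They increase with $j$ and have bounded cardinality, so they stabilize.

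Finally, suppose that $s_{i+1}$ cuts off $x_{i+1}$, where $1\le i<k$. Since
$\gamma$ does not end at $x_{i+1}$, one piece of $s_{i+1}$ still cuts off
this point in the cut disk. Its preimage is $s_i$.
\end{proof}

Let $T$ be the tree dual to $\cS$. Its tips correspond to the points $x_i$,
and are given the same names. The edge $e_i$ at $x_i$ is dual to $s_i$. The
other vertices correspond to unmarked polygons with at least three sides.
When $k=2$, count $s_1$ and $s_2$ as two parallel arcs, so that $T$ is a
star with two edges. Going once around $T$ gives a map
$\pi\colon\R/\Z\to T$ which traverses each edge twice. Identify this circle
with $\partial D$, with $\pi(0)=x_k$, and call its points {\em angles}.

Now slide the root of $\gamma$ down from its minimal position to $-M$, where
the positive integer $M$ is so large that the root travels more than a full
turn. Call the resulting arc the {\em slit}, and modify $F$ accordingly.
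Each new crossing adds a copy of $s_k$ to $F^{-1}(\cS)$ and leaves the
other components unchanged. Thus $F^{-1}(\cS)$ consists of parallel copies
of the arcs of $\cS$, each of which occurs. Thickening the arcs into bands
of leaves makes $F$ a thick tree map.

The induced map $f\colon T\to T$ sends $x_i$ to $x_{i+1}$ for $i<k$, and
fixes $x_k$. By the definition of $\cS$, every edge eventually covers
$e_k$, and $f(e_k)$ covers $T$. So $T$ can be given a metric of total length
$1/2$ in which $f$ has constant slope $\lambda>1$. Parameterize angles by
length.

\begin{lem}
\label{lem:legal}
The map $f$ permutes the interior vertices of $T$ and is locally injective
at each of them. The image of an edge passes through an interior vertex only
from one edge to an adjacent one, and reverses direction only by going
around one of the points $x_i$.
\end{lem}

\begin{proof}
This is clear if $k=2$, so let $k\ge3$. The regions of $F^{-1}(\cS)$ are
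copies of the regions of $\cS$, together with rectangles between parallel
arcs. The map $F$ carries them onto the pieces into which the slit cuts the
regions of $\cS$. Count as sides of a piece only those which lie in $\cS$.

In the region at a tip, each segment of the slit other than the first and
last passes around the marked point. No piece there has more than two
sides, and the rectangular pieces go around the marked point. In an
unmarked polygon each segment joins two different sides, so cutting along it
preserves the sum of $p-2$ over the pieces, where $p$ is the number of
sides.

Hence every unmarked polygon contains the image of an unmarked polygon.
As there are finitely many, it contains exactly one, with the same number
of sides. All of its other pieces are then rectangles which cut off
corners.
\end{proof}

\subsection{The outside dynamics}

Starting from the angle $0$, the map $F$ carries $\partial D$ once around
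$\partial D$ and then along the two sides of the slit. So the slit has
length $\lambda d$, where $d=(1-1/\lambda)/2$. For $0\le\epsilon\le d$, both
angles $-d\pm\epsilon$ are mapped to the point of the slit at distance
$\lambda\epsilon$ from its end.

Put $G(\theta)=\lambda\theta-M$, and let $G(t_*)$ be the position from which
the root was slid. Up to this position the slit runs parallel to
$\partial D$. The strip on its outer side, the {\em tail}, is the image of
part of $e_k$. Hence $t_*\le\min(d,|e_k|)$, and $f\circ\pi=\pi\circ G$ on
$[0,t_*+1/\lambda]$.

For $0\le t\le t_*$, call the angles in $[t,t+1/\lambda]+\Z$ {\em exposed},
and the others {\em hidden}. When the image of $\pi[0,t]$ is removed from
the tail, the exposed angles are those whose images lie on the outside of
$F(D)$. Let $h_t$ be the lift of a degree one circle map which equals $G$
on $[t,t+1/\lambda]$ and is constant on hidden intervals. Write
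$\theta_j(t)=h_t^j(t)$.

The rotation number $\rho(t)$ of $h_t$ is continuous and non-decreasing,
with $\rho(0)=-M$. The {\em scope} of the core is $r=\rho(t_*)$. It does not
depend on $M$, since $h_{t_*}$ describes $F$ before the root is slid.

The following facts about expanding circle maps with a flat interval are
standard (see~\cite{Vee} and \cite[\S5]{dCH4}). If $-M<m/n<r$, then
$\rho^{-1}(m/n)$ is an interval $[t_-,t_+]$. On this interval $\theta_j$ is
exposed for $j<n$, and $\theta_n-m$ increases with slope $\lambda^n$, from
$t_-+1/\lambda-1$ to $t_+$. For $t_-<t<t_+$, the orbit of $t_+$ is an
exposed periodic orbit of $h_t$ whose points alternate with
$\theta_1,\ldots,\theta_n$. Every angle has a backward orbit of exposed
angles which converges to this periodic orbit.

Since $f(e_i)$ begins with $e_{i+1}$ for $i<k$, a segment of length
$t\lambda^{i-k}$ can be removed from the tip of each $e_i$. Let $T_t$ be the
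resulting tree, and $x_i(t)$ its tips. An orbit lies in $T_t$ as soon as it
avoids the segment removed from $e_k$. The following inequality will be
needed:
\begin{equation}
\label{eq:gap}
t(1+\lambda^{-k})<d\qquad\text{whenever }\rho(t)<r.
\end{equation}
Since $t\lambda^{-k}\le|e_1|/\lambda$, it is enough to show that
$t<d-|e_1|/\lambda$. If $\gamma$ crosses $\cS$, then the slit traverses $e_1$
after $G(t_*)$, so $t<t_*\le d-|e_1|/\lambda$. Otherwise $\psi$ permutes the
arcs $s_i$, and $T$ is a star with $|e_k|=d+|e_1|/\lambda$. The angles over
its centre then form an exposed periodic orbit for every parameter in
$[d-|e_1|/\lambda,t_*]$, so $\rho=r$ on that interval.

If a point of an orbit lies over $\pi(\theta)$, the {\em vertical spoke at
$\theta$} follows the leaf from the angle $\theta$ to that point.

\begin{lem}
\label{lem:exc}
Let $Q$ be a periodic orbit of $f$ of period greater than $1$, whose
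nearest point to $x_k$ is $\pi(t)$, with $0<t<t_*$. Then $\rho(t)=m/n$ is
rational and $\tau(Q)\le m/n$. If $G(t)\ge t$ then $\tau(Q)\ge0$.

If $Q$ has period $n+k'$ with $k'\ge2$, then the vertical spoke at $t$ is an
$m/n$-excursion. Its core consists of the map $F$ on the points
$y_i=f^{n+i}(\pi(t))$, $1\le i\le k'$, the vertical spoke to $y_{k'}$, and
the part of the slit which leads to $y_1$.
\end{lem}

\begin{proof}
The image of $\pi[0,t)$ contains no point of $Q$, so that part of the tail
can be retracted. Then $F$ carries the vertical spoke at an exposed angle
$\theta$ to the vertical spoke at $h_t(\theta)$.

Since $Q$ is finite, there is a least $n\ge1$ with
$\theta_n-m\in[t+1/\lambda-1,t]$ for some integer $m$. The angles
$\theta_1,\ldots,\theta_n$ form a periodic orbit of $h_t$, so they are
ordered as by rotation through $m/n$. None of them lies between
$\theta_n-m$ and $t$. The bounds on $\tau$ follow from (T1), and the
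spokes at $\theta_0,\ldots,\theta_n$ form an excursion when their endpoints
are distinct. The image of the spoke at $\theta_n-m$ runs along the slit,
which gives the description of the core.
\end{proof}

In particular the core does not change when the $y_i$ are moved
continuously, provided that they remain distinct, $f(y_i)=y_{i+1}$ for
$i<k'$, the point $y_1$ moves along the slit, and $y_{k'}$ remains nearest
to $x_k$. Nor does it depend on which side of the slit $y_1$ lies.

\subsection{Train track orbits}

\begin{thm}
\label{thm:tt}
For each rational $q\in(-M,r)$ there is $t_q$ with $\rho(t_q)=q$ such that
$f$ has a periodic orbit $P_q$ of type $\beta_q(\psi,\delta)$ with span
$T_{t_q}$. The truncation of $f$ at $P_q$ satisfies the hypotheses of
Theorem~\ref{thm:BH}, and $\tau(P_q)=q$. In particular $\beta_q$ is
pseudo-Anosov, and $\beta_q\ge\beta_{q'}$ whenever $q<q'<r$.
\end{thm}

\begin{proof}
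Let $q=m/n$ and $z=t_+$. The function
$\theta_n(t)-m+d-t\lambda^{-k}$ is increasing on $[t_-,t_+]$. It is negative
at $t_-$, and positive at $t_+$ by~(\ref{eq:gap}). Let $t=t_q$ be its zero,
so that
\begin{equation}
\label{eq:tq}
\theta_n-m=-d+t\lambda^{-k}.
\end{equation}
The orbit $P_q$ of $x_k(t)=\pi(t)$ passes through the points
$p_j=\pi(\theta_j)$ for $1\le j\le n$, and then through
$x_1(t),\ldots,x_k(t)$.

By~(\ref{eq:gap}), $\theta_n-m<-z$. The other $\theta_j$ are exposed and
alternate with the orbit of $z$. So no $p_j$ lies in $\pi[0,z]$. It follows
that $P_q$ has period $n+k$ and span $T_t$. By Lemma~\ref{lem:exc} it has a
$q$-excursion, and sliding the points $x_i(t)$ out to the tips shows that
the core is $(\psi,\delta)$.

Subdivide $T_t$ at $P_q$ and attach peripheral loops, letting the tree pass
each $p_j$ on the side $\theta_j$. The three hypotheses of
Theorem~\ref{thm:BH} are checked in turn.

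\smallskip\noindent i) Each $p_j$ lies in the outermost strand of the
truncated image on the side $\theta_j$. Every other strand passes $p_j$ on
the opposite side, and so traverses its loop. Each $x_i(t)$ lies in the
innermost strand at its tip, and every other strand which reaches the tip
goes around it. The two edges at $p_n$ pass it on the side which is mapped
to the slit, so their images both leave $x_1(t)$ directly along $e_1$.

Thus the image of a tree edge begins and ends with tree edges. Consecutive
tree edges in it are separated by a loop if they meet at a point of $P_q$,
and are distinct if they meet at an interior vertex. The loops are
permuted, so by Lemma~\ref{lem:legal} this property is preserved under
iteration. Hence there is no backtracking.

\smallskip\noindent ii) Let $B$ be the edge which ends at $x_k(t)$. It
contains the periodic point $\pi(z)$ in its interior. Every angle over $T_t$
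has an exposed backward orbit converging to the orbit of $z$. This backward
orbit stays over $T_t$, since no exposed angle lies over the segment
removed from $e_k$. Therefore the iterated images of $B$ cover $T_t$, and
some image covers $B$ and more.

Conversely, the images of any edge under $f$ eventually cover $T$. So its
truncated images eventually reach a tip of $T_t$, and then cover $B$.

\smallskip\noindent iii) By the same argument, the images of $B$ run along
the whole of the outside of $T_t$. They therefore take every turn between
adjacent edges at an interior vertex, and traverse the loops.

\smallskip The outer complementary region of the train track has one cusp
at each $\theta_j$, and the orbit of $z$ gives the boundary periodic orbit.
So $\tau(P_q)=q$. Finally, if $q<q'<r$ then $t_q<t_{q'}$, so $P_{q'}$ lies
in the span of $P_q$ and is forced by it.
\end{proof}

Since $M$ is arbitrary, the theorem covers all rationals $q<r$. The next
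lemma shows that the restriction to such $q$ is a real one. Its proof is in
Section~\ref{sec:app}.

\begin{lem}
\label{lem:beyond}
If $q>r$, or if $q>\tau(\psi)$, then $\tau(R\sigma^{-1})<q$. In particular
$r\le\tau(\psi)$.
\end{lem}

\subsection{Recovering the core}

\begin{thm}
\label{thm:unique}
If $q$ is less than the scopes of two cores, and
$\beta_q(\psi,\delta)=\beta_q(\psi',\delta')$, then the cores are
equivalent.
\end{thm}

\begin{proof}
Build the pseudo-Anosov map $\phi$ from the train track of
Theorem~\ref{thm:tt}, with the boundary collapsed to a point $\infty$. The
horizontal sides of the rectangles are zipped together, from each cusp
$\theta_j$ as far as the adjacent periodic angles. They form initial
segments of the $n$ unstable prongs at $\infty$, which $\phi$ permutes
cyclically.

Let $U_0$ be the initial segment formed by $[t,z]$, and let $\ell$ be its
length. Let $V_0$ be the vertical segment from the end of $U_0$ to the
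one-pronged singularity $x_k(t)$. It is one half of the folded end of the
rectangle over $B$, and $U_0\cup V_0$ represents the excursion $\alpha_0$.
Put $U_j=\phi^j(U_0)$ and $V_j=\phi^j(V_0)$.

The segment $U_n$ is formed by $[\theta_n-m,z]$. It contains $U_0$, and has
length $\Lambda\ell$, where $\Lambda>1$ is the dilatation of $\phi^n$. The
rectangle over $B$ has $[t,z]$ along one horizontal side and $[-z,-t]$ along
the other. Both lie in $U_n$, because $\theta_n-m<-z$. This gives two
facts.
\begin{enumerate}[(A)]
\item The interior of $V_0$ misses $U_n$.
\item For $0<x<\ell$, consider the vertical ray which leaves $U_0$ at
distance $x$ from $\infty$, on the same side as $V_0$. It meets $U_n$ at
distance $2\ell-x$ from $\infty$ before reaching any singularity.
\end{enumerate}

The second core gives segments $U'_j$ and $V'_j$ for the same map $\phi$,
with the same lift, since both lifts have $\tau=q$. The $V'_j$ lie on the
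same side of the prongs as the $V_j$, because this side is determined by the
orientation. Shift indices so that $U'_0$ lies on the same prong as $U_0$
and has length $\ell'$ with $\ell\le\ell'<\Lambda\ell$.

Suppose that $\ell'>\ell$. The segment $V'_{-n}$ starts at distance
$\ell'/\Lambda<\ell$ from $\infty$. By (B) its interior meets the prong at
distance $2\ell-\ell'/\Lambda$, and by (A) for the second core its interior
misses $U'_0$. Hence $2\ell-\ell'/\Lambda>\ell'$. In the same way $V_0$ meets
the prong at distance $2\ell'-\ell$ and misses $U_n$, so
$2\ell'-\ell>\Lambda\ell$. Thus
\[(1+1/\Lambda)\,\ell'<2\ell\qquad\text{and}\qquad(1+\Lambda)\,\ell<2\ell'.\]
Multiplying gives $(1+\Lambda)^2<4\Lambda$, which is impossible.

So $\ell'=\ell$, and $V'_0=V_0$. The two excursions differ by a power of
$\phi$, and therefore have equivalent cores.
\end{proof}

\section{Cores and the full horseshoe}
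\label{sec:hs}

\subsection{Periodic orbits}

The horseshoe is itself a thick tree map of the form described above. Its
tree is an interval, with the angle $0$ at the left end, and $\lambda=2$,
$M=0$, $t_*=d=1/4$. Angles in $(0,1/2)$ lie along the bottom of the square,
and the slit is the gap between the two branches. Lemma~\ref{lem:exc}
applies unchanged.

For $t\le1/4$, the number $\rho(t)$ is the height of the itinerary of the
right-hand preimage of $\pi(t)$ (compare \cite[\S5]{dCH4}). Indeed both are
non-decreasing functions of $t$. They agree at $t_+$ for each rational in
$(0,1/2)$, by Theorem~\ref{thm:hall}~a), because the orbit of $\pi(t_+)$ has
its spokes permuted as by a rotation.

\begin{lem}
\label{lem:tauq}
Every horseshoe orbit $P$ of period greater than $1$ has $\tau(P)=q(P)$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:exc} gives $0\le\tau(P)\le q(P)$. The outermost component of
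the Thurston representative of $P$ defines an irreducible braid type. This
is forced by $P$, has the same $\tau$, and has height at least $q(P)$. So
$P$ may be assumed to be irreducible. The finite order case is
Theorem~\ref{thm:hall}~a).

Let $P$ be pseudo-Anosov. If $\tau(P)=0$, then there are both attracting and
repelling fixed points at infinity, and some spoke is moved down. This
contradicts (T2), since a horseshoe braid is a product of anticlockwise
half twists. So $0<\tau(P)\le1/2$. The boundary periodic orbit has the type
of rotation by $\tau(P)$ and is forced by $P$. Hence $\tau(P)\ge q(P)$ by
Theorem~\ref{thm:hall}.
\end{proof}

Put $k=|w|+3$, or $k=2$ if $w=\ast$. Label the points of $H^w$ as $y_j$, with
$y_k$ the first point on the left edge of the square. Then $y_{k-1}$ is on
the right edge, and the itinerary of $y_1$ begins $w01$ (or $1$). The points
$y_1,\ldots,y_k$, the spoke going left from $y_k$, and the part of the slit
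leading to $y_1$ define a core $(\psi_w,\delta_w)$.

\begin{lem}
\label{lem:hscore}
$P^w_q=\beta_q(\psi_w,\delta_w)$ for $0<q<q_w$, and the scope $r$ of
$(\psi_w,\delta_w)$ is $q_w$.
\end{lem}

\begin{proof}
Take the orbit with code $c_q0w0$ (or $c_q0$). By Lemma~\ref{lem:exc} it
has a $q$-excursion starting at its leftmost point $\pi(t)$. The points of
the core have the same symbols as $y_1,\ldots,y_k$, and the last two are the
rightmost and the leftmost.

The order of two of these points is determined by their symbols and by the
order of their images. By backward induction it is the same as the order of
the corresponding $y_i$. Now decrease $t$ to $0$, following the same inverse
branches. The points move affinely to the $y_i$, so they remain distinct.
Hence the core is $(\psi_w,\delta_w)$.

Since $\tau(P^w_q)=q$, Lemma~\ref{lem:beyond} gives $q\le r$ for all
$q<q_w$. So $r\ge q_w$.

For the reverse inequality it suffices to prove $\tau(\psi_w)\le q_w$. If
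$w=\ast$ then $\psi_w$ is a half twist, so assume $w\ne\ast$. Let $\pi(t)$ be
the leftmost of $y_0,\ldots,y_{k-1}$. These are the images of the points
whose itineraries start within the word $10w0$. Each such itinerary agrees
with the corresponding shift of $(10w0)^\infty$ through an occurrence of
$010$. Hence $\rho(t)=q_w$; write $q_w=m/n$.

The class $\psi_w$ is obtained by pushing $y_k$ along the top of the square
to $y_0$ and then applying the horseshoe. Since $y_0$ is in the left half,
the push does not disturb spokes at exposed angles. So the vertical spokes
$\alpha_j$ at $\theta_j(t)$ satisfy $\psi_w(\alpha_j)=\alpha_{j+1}$ for
$1\le j<n$. The spoke $\alpha_n-m$ has a hidden angle, so
$\alpha_n-m\le\delta_w$. Also $\psi_w(\delta_w)$ is the image of the top
spoke at $y_0$, so it is at most $\alpha_1$. Thus
$\psi_w^n(\alpha_1)\le\alpha_1+m$, and (T1) applies.
\end{proof}

Let $f_w$ be the tree map of $(\psi_w,\delta_w)$.

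\begin{proof}[Proof of Theorem~\ref{thm:main} a), b), and e)]
Parts a) and b) follow from Lemma~\ref{lem:hscore} and
Theorem~\ref{thm:tt}, with Theorem~\ref{thm:hall}~b) supplying `only if'.

In~e), one implication follows from~b). For the other, let
$Q\le P^w_{q_0}$. By Theorem~\ref{thm:BH} its braid type is that of an orbit
$Q'$ of $f_w$ in $T_{t_{q_0}}$. Suppose that $Q'$ is not contained in
$T_{t_q}$. Then its nearest point to $x_k$ is $\pi(t)$ with
$t_{q_0}\le t<t_q$, so $0<\rho(t)\le q$. Lemma~\ref{lem:exc} gives
$0\le\tau(Q')\le q$. But $\tau(Q')\equiv q(Q)\pmod 1$ by
Lemma~\ref{lem:tauq}, and $q<q(Q)\le1/2$. So $Q'$ lies in $T_{t_q}$, and is
forced by $P^w_q$.
\end{proof}

\subsection{Homoclinic orbits}

Let $F$ be the thick tree map of a core with positive scope. Let $\zeta$ be
the fixed point of $G$, and $p$ the saddle over $\pi(\zeta)$. Retract the
part of the tail beyond $p$, so that the end of the thick tree cut off by the
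leaf through $p$ is attracted to a sink. Call the result $F^0$. Its
homoclinic orbits to $p$ are those of $F$ which lie over $T_\zeta$. The
discussion which follows applies both to $F^0$ and to the horseshoe, for
which $\zeta=0$.

Let $H=\{y_j\}$ be homoclinic to $p$. Its early points lie over an orbit of
$G$ which is exposed for the parameter $\zeta$. Index $H$ so that $y_0$ is
the first point to leave $[\zeta,\zeta+1/\lambda]$, and let $y_{k'}$ be the
first point on the leaf through $p$. For $j\le0$ let $\omega_j$ be the
vertical spoke to $y_j$. For $j\ge k'$ let $\omega_j$ be the spoke which
leaves that leaf on the side of the sink. Each $\omega_j$ with $j<0$ or
$j\ge k'$ is mapped to $\omega_{j+1}$. The points $y_1,\ldots,y_{k'}$, the
spoke $\omega_{k'}$, and the slit define the {\em core of $H$}.

For $i\ll0\ll j$, {\em close up} $H$ by composing the map with a
homeomorphism which slides $y_j$ to $y_i$, along the local stable and
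unstable manifolds of $p$. The periodic orbit $\{y_i,\ldots,y_{j-1}\}$ has
the $1/N$-excursion $\omega_{k'}$, where $N=j-i-k'$. So its braid type is
$\beta_{1/N}$ of the core of $H$. In the degenerate cases $k'\le1$ it has
finite order.

\begin{lem}
\label{lem:homo}
Let $H$ and $H'$ be two such homoclinic orbits.
\begin{enumerate}[a)]
\item If their cores are equivalent, they have the same homoclinic type.
\item If they have the same homoclinic type, then closing them up gives the
same braid type for every sufficiently large period.
\end{enumerate}
\end{lem}

\begin{proof}
a) Choose a homeomorphism which conjugates the two maps exactly near the
saddles, matching the ends of the orbits. Extend it so that it carries
$\omega_j$ to $\omega'_j$ for $j\le0$ and $j\ge k'$, and realizes the
equivalence of cores on the disk cut along these spokes. After this
conjugation the two maps agree near the saddle. Elsewhere they agree up to
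isotopy on the finitely many remaining spokes and on their complement. So
they are isotopic relative to the orbit.

b) The argument follows the uniqueness of homotopy translation arcs
in~\cite{Han}. For large $|j|$, let $a_j$ be the arc of the local stable or
unstable manifold from $y_j$ to $y_{j+1}$. Use the conjugacy to transfer the
corresponding arcs of $H'$ to arcs $a'_j$ for $H$. These have disjoint
interiors and converge to $p$ as $|j|\to\infty$, and the image of $a'_j$ is
homotopic to $a'_{j+1}$ relative to $H$. Complete the $\omega_j$ to a
disjoint family by adding vertical spokes to $y_1,\ldots,y_{k'-1}$.

For large positive $j$, the arc $a'_j$ is near $p$, so it misses
$\omega_0,\ldots,\omega_{k'}$. If it met some $\omega_i$ with $i<0$
essentially, then $a'_{j-i}$ would meet $\omega_0$ essentially, which is
false. So its geodesic representative crosses only spokes $\omega_i$ with
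$i>k'$, and on these the map acts as a shift.

The arcs $a'_j$ can therefore be regarded as translates of one another in a
plane punctured at the integers. Since their interiors are disjoint, they
project to a simple arc which goes once around the quotient, a
once-punctured cylinder. There is only one such arc up to isotopy. So
$a'_j\simeq a_j$ for large positive $j$. The same argument for the inverse
map deals with large negative $j$. Fix $j_0$ such that $a'_j\simeq a_j$ for
$|j|\ge j_0$.

Now take $i\ll0\ll j$, and mark only $y_i,\ldots,y_j$. Consider the arcs
from $y_j$ to $y_i$ along which $H$ and $H'$ are closed up. Both are near
$p$, so they miss the spokes $\omega_l$ with $|l|\le j_0$. Both can be made
disjoint from the two chains of arcs $a_l$ which lead from $y_{j_0}$ to $y_j$
and from $y_{-j_0}$ to $y_i$. The complement of these spokes and chains is
simply connected. So the two closing arcs are isotopic, and give the same
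braid type.
\end{proof}

\begin{lem}
\label{lem:close}
If $w'\preceq w$, then $P^{w'}_{1/N}\le P^w_{1/N}$ for all large $N$.
\end{lem}

\begin{proof}
Let $F^0$ be built from the core of $w$. It has a homoclinic orbit through
the tips of $T_\zeta$, with $y_0$ at the angle $1-d+\zeta\lambda^{-k}$. This
orbit has core $(\psi_w,\delta_w)$, so it has the type of $H^w$ by
Lemma~\ref{lem:homo}~a). Hence $F^0$ has an orbit $H=\{y_j\}$ of the type of
$H^{w'}$, homoclinic to $p$. By Lemma~\ref{lem:homo}~b), closing up $H$ gives
the pseudo-Anosov types $P^{w'}_{1/N'}$. In particular $k'\ge2$.

For $u$ slightly greater than $\zeta$, put $y_{k'}(u)=\pi(u)$. Let
$y_{k'-1}(u),\ldots,y_1(u)$ be its successive preimages near the
corresponding $y_i$. They are distinct, and $y_{k'}(u)$ is the nearest to
$x_k$. Let $\lambda\epsilon(u)$ be the distance along the slit from $y_1(u)$
to its end, measured on the passage of the slit which leads to $y_1$. The
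function $\epsilon$ is affine. Also $\epsilon(\zeta)<d-\zeta$, since $y_1$ is
not on the leaf through $p$.

For large $N$ the equation
\[\zeta+\lambda^N(u-\zeta)-1=-d+\epsilon(u)\]
has a solution $u$ with $0<u-\zeta<\lambda^{-N}$. The orbit $Q$ of $\pi(u)$
stays at exposed angles for $N$ steps, arrives at the hidden angle
$-d+\epsilon(u)<-u$, and then follows the $y_i(u)$. So it is periodic, it
lies in $T_u$, and it has a $1/N$-excursion with the core of $H$. Thus
$Q=P^{w'}_{1/N'}$ for some $N'$.

Since $y_1(u)$ lies in $T_u$, it follows that $\epsilon(u)\ge u\lambda^{-k}$.
Comparison with~(\ref{eq:tq}) gives $u\ge t_{1/N}$. So $Q$ lies in the span
of $P_{1/N}$, and $Q\le P^w_{1/N}$. Finally, Theorem~\ref{thm:hall}~b) gives
$1/N'\ge1/N$, while Lemmas~\ref{lem:exc} and~\ref{lem:tauq} give
$1/N'\le1/N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} c) and d)]
If $P^w_q=P^{w'}_{q'}$, then $q=q'$ by Theorem~\ref{thm:hall}. The cores are
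equivalent by Theorem~\ref{thm:unique}, and so $w\sim w'$ by
Lemma~\ref{lem:homo}~a).

Conversely, let $w\sim w'$. Lemma~\ref{lem:homo}~b) gives
$P^w_{1/N}=P^{w'}_{1/N'}$ for some large $N$ and $N'$. By the previous
paragraph the cores are equivalent. Lemma~\ref{lem:hscore} then gives
$q_w=q_{w'}$, and $P^w_q=P^{w'}_q$ for all $q<q_w$. This proves~c).

The relation $\preceq$ is reflexive and transitive. If
$w\preceq w'\preceq w$, then $P^w_{1/N}$ and $P^{w'}_{1/N}$ force each other
for large $N$ by Lemma~\ref{lem:close}. So they are equal, and $w\sim w'$.

Now let $w'\preceq w$ and $q<q'$. For large $N$, Lemma~\ref{lem:close} and
part~b) give $P^w_{1/N}\ge P^{w'}_{1/N}\ge P^{w'}_{q'}$. Part~e) then gives
$P^w_q\ge P^{w'}_{q'}$.
\end{proof}

\subsection{Height equal to the scope}

The proof below detects Nielsen equivalence by means of a disk bounded by
stable and unstable segments, as in~\cite{Ha2,dCH5}.

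\begin{proof}[Proof of Theorem~\ref{thm:end}]
Let $P$ and $Q$ have codes $100101010$ and $10111010$. Then $Q\not\ge P$ by
Theorem~\ref{thm:hall}~b).

The only other period $8$ orbits of height $1/2$ have codes $1011111\opti$.
Their permutations have $25$ inversions, while that of $Q$ has $23$. These
numbers are the exponent sums of the braids, which are invariants of braid
type modulo $8\cdot7$. So $Q$ is the only horseshoe orbit of its type.

Suppose that $P\ge Q$. The pseudo-Anosov representative of $P$ then has an
orbit of this type. It lies in the interior, since the boundary orbits have
period $3$. Its eight points are in distinct Nielsen classes of the eighth
iterate, and it persists under isotopy relative to $P$~\cite{AF,Ha1}. So the
eight points of $Q$ are in distinct Nielsen classes of $F^8$ relative to
$P$, where $F$ is now the horseshoe.

Let $W=1011101$, and let $x$ and $y$ have itineraries $\overline{W0}$ and
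$\overline{W1}$. Then $x\in Q$, and $y$ has period $4$. Let $v$ be the point
with the past of $x$ and the future of $y$. Join $x$ to $v$ along the
unstable manifold of $x$, and $v$ to $y$ along the stable manifold of $y$.

This path differs from its image under $F^8$ by a loop made of an unstable
and a stable segment from $v$ to $F^8(v)$. These two points differ only in
the symbol $s_{-1}$, so the loop bounds a half disk at the fold. Since $W$
is a palindrome, the points of the horseshoe in this half disk satisfy
\[s_0s_1s_2\ldots\succeq(1011)^\infty\qquad\text{and}\qquad
s_{-2}s_{-3}\ldots\succeq(10111010)^\infty.\]
Only the rightmost point of $P$ satisfies the first condition. For that
point $s_{-2}s_{-3}\ldots=1010\ldots$, so the second fails.

Hence $x$ is Nielsen equivalent to $y$ relative to $P$. So is $F^4(x)$,
because $F^4(y)=y$. This is a contradiction.
\end{proof}

\begin{rem}
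Granted a published computer calculation, Theorem~\ref{thm:main}~c) also
fails at the scope. The codes $10011010010$ and $10010100100$ have height
$1/3$ and decorations $01001$ and $10010$. Reversing their itineraries gives
the two orbits with codes $1001010010\opti$, which have the same braid type.
Reversal is induced by a conjugacy between the horseshoe and its inverse,
so the original orbits have the same braid type too. But Collins~\cite{Col}
found that these two decorations are inequivalent: both appear in the list
of lone decorations in~\cite{dCH5}. Nothing else in this paper depends on
that calculation.
\end{rem}

\section{Proof of Lemma~\ref{lem:beyond}}
\label{sec:app}

Let $q=m/n$ and $\phi=R\sigma^{-1}$. Let $\alpha_0$ be the excursion of
$\phi$, and $\alpha_j=\phi^j(\alpha_0)$ for all $j\in\Z$. The roots of the
outer spokes $\alpha_1,\ldots,\alpha_n$ and their translates divide $\R$ into
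{\em gaps} of length $1/n$.

For a gap $J$ and a ray $y$ of $D$, let $y_J$ be the ray of the enlarged disk
which starts in $J$, reaches the root of $y$ without crossing an outer spoke,
and then follows $y$. The map $y\mapsto y_J$ is increasing, and
$R(y_J)=(\psi y)_{J+q}$. Let $I$ be the gap containing the root of
$\alpha_0$, so that $\alpha_0=\delta_I$.

The main step is to show that
\begin{equation}
\label{eq:claim}
\text{for each spoke $y$ of $D$,}\qquad
\alpha_{-in}+im>y_I\quad\text{for all large }i.
\end{equation}
If $q>\tau(\psi)$, this follows from (T2). Indeed $\phi^{-1}\ge R^{-1}$, so
$\alpha_{-in}+im\ge(\psi^{-in}\delta+im)_I$, and $\psi^{-in}\delta+im$ tends to
$+\infty$.

Suppose instead that $q>r$. Let $g(\theta)$ be the exposed preimage of
$\theta$ under $h_{t_*}$, so that $g$ has rotation number $-r$. Consider only
angles whose $g$-orbits avoid the vertices of $T$; this excludes countably
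many. Let $L(\theta)$ be the leaf which starts at $\theta$. Let $Y(\theta)$ be
the ray which follows $L(\theta)$, turns left at its far end, and spirals
along $\partial D$ forever. It will be shown that
\begin{equation}
\label{eq:step}
\phi^{-1}\bigl(Y(\theta)_J\bigr)\ge Y(g\theta)_{J-q}
\qquad\text{for every gap }J.
\end{equation}
Write $y=(\psi^{-1}Y(\theta))_{J-q}$ and $y'=Y(g\theta)_{J-q}$. The left-hand
side of~(\ref{eq:step}) is $\sigma(y)$.

Put $\psi^{-1}L(\theta)$ in minimal position with respect to $\delta$. By the
construction in Section~\ref{sec:tree}, its first piece gives $L(g\theta)$.
If it misses $\delta$, then $y=y'$, and (T2) applies.

Otherwise $L(g\theta)$ follows $\psi^{-1}L(\theta)$ to its first crossing with
$\delta$, and then runs beside $\delta$ to end just below its root. On
turning left, $Y(g\theta)$ immediately crosses $\alpha_0$. So $y$ and $y'$
follow homotopic paths until they first cross $\alpha_0$, possibly from
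opposite sides. Both avoid $\alpha_n$.

Draw $\alpha_n-m$ and $\alpha_0$ as short adjacent spokes. On a ray which
avoids $\alpha_n$, the half twist $\sigma$ replaces each crossing of
$\alpha_0$ by a crossing of $\alpha_n$, and changes nothing else. Seen from
the interior of the disk, $\alpha_n$ is immediately to the right of
$\alpha_0$. So $\sigma(y)$ leaves $y'$ to the right, which
proves~(\ref{eq:step}).

Now choose $\theta$ so low that $Y(\theta)<\delta$.
Iterating~(\ref{eq:step}) gives
\[\alpha_{-in}+im>Y(g^{in}\theta+im)_I.\]
Since $q>r$, the angle $g^{in}\theta+im$ tends to $+\infty$. This
proves~(\ref{eq:claim}).

To finish, observe that $\sigma^{-1}(\alpha_n-m)=\delta_{I-1/n}$. Choose
$j\ge1$ and $l\in\Z$ with $jq=l+1/n$. Since $\phi\le R$,
\[\alpha_{n+j}-m-l\le R^j(\delta_{I-1/n})-l=(\psi^j\delta-l)_I.\]
By~(\ref{eq:claim}), the right-hand side is less than $\alpha_{-in}+im$ for
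large $i$. So (T1) gives
\[\tau(\phi)\le\frac{(i+1)m+l}{(i+1)n+j}<q.\]
Finally, $\tau(\phi)=q$ for every $q<r$ by Theorem~\ref{thm:tt}. No such $q$
can therefore exceed $\tau(\psi)$, and $r\le\tau(\psi)$. \qed

\end{document}
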